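\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ks}{\mathfrak k}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Bd}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}

\title{On resonance for a harmonic oscillator in a pulsatile channel flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An undamped mass-spring system is placed in an infinite three-dimensional channel filled with a Navier-Stokes fluid whose flow rate is prescribed. With no smallness condition on the flow rate, the forces or the initial data, we prove that suitable weak solutions exist and that, for each of them, the displacement and velocity of the mass and the local energy of the fluid are eventually bounded by a constant independent of the initial data. Thus the oscillator never resonates. The total energy behaves differently. We prove that Hagen-Poiseuille flow in a circular pipe is made linearly unstable, at high Reynolds number, by a time-periodic pulsation of arbitrarily small relative amplitude. For such flow rates and generic initial data every weak solution is unbounded in the energy norm, even when a smooth periodic solution exists.
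\end{abstract}

\section{Introduction}

We study a rigid body that is attached to an undamped spring and moves along the axis of an infinite channel, through which a viscous fluid is driven at a given flow rate. Mazzone and Mohebbi \cite{MM} proved that a small $T$-periodic flow rate produces a $T$-periodic motion, even if $T$ is the natural period of the oscillator. They also pointed out that this does not settle the question of resonance. In a nonlinear system a periodic solution may coexist with unbounded ones, so an estimate for \emph{all} solutions of the initial value problem is needed.

We answer this question for data of any size. The answer depends on what is measured. Theorem \ref{thm:bounded} shows that \emph{the oscillator never resonates}: for every bounded forcing, periodic or not, every suitable weak solution ends up in a fixed bounded set for the displacement and velocity of the mass and the energy of the fluid per unit length. Theorem \ref{thm:unbounded} shows that \emph{resonance in the energy norm does occur}: in a circular pipe and for every $T$, there are $T$-periodic flow rates for which, from generic initial data, all weak solutions have unbounded energy relative to the periodic Poiseuille flow. This rests on Theorem \ref{thm:floquet}, which concerns the fluid alone: pulsatile pipe flow can have a Floquet multiplier outside the unit circle, with a pulsation that is arbitrarily small relative to the mean flow and arbitrarily close to a sinusoid.

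Two difficulties arise in the proof of boundedness. Since the total energy may grow, the energy balance must be localized, and then the pressure enters. We remove it by a solenoidal version of multiplication by a weight, which preserves the no-slip condition and is \emph{symmetric} (Lemma \ref{lem:Z}). The second difficulty is the spring. A portion of the channel of length $L$ supplies power of order $L$. This allows a drag of order $L$ and a potential energy of order $L^2$, which is exactly the level at which localization at scale $L$ fails. The estimate closes because the drag can be bounded by an arbitrarily small multiple of the dissipation, up to lower order terms (Lemma \ref{lem:drag}).

The difficulty in the proof of instability is of another kind. We find a periodic flow whose profile has an unstable inviscid mode at every instant. But these modes appear and disappear during a period, and growth of one need not be passed on to the next. We show that a tiny change of the flow rate passes it on, through the viscous layer at the wall. The coupling coefficient can be computed, and it never vanishes (Lemma \ref{lem:kick}).

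For a fluid filling the exterior of the body, periodic weak solutions for large data were found by Bonheure and Galdi \cite{BG} and, with rotation and amplitude bounds for the periodic solutions constructed, by Bonheure, Galdi and Patriarca \cite{BGP}. Return to equilibrium in a plane channel with small steady flow rate is proved in \cite{BHPS}. These works do not bound general solutions for large data. Without the body, dissipative estimates in cylinders are due to Zelik \cite{Z} and Anthony and Zelik \cite{AZ}. We take from them the algebraic weights and the idea of adapting the weight to the size of the solution; their pressure corrector solves a backward Stokes problem and differs from ours. The cross term that we add to the energy is the one used in \cite{MM,BG}.

Steady pipe flow is linearly stable at high Reynolds number \cite{CWZ}. Floquet instability was found numerically for the flat Stokes layer by Blennerhassett and Bassom \cite{BB}, and for pulsatile pipe flow by Thomas et al.\ \cite{TBBD}. Whether instantaneous inviscid modes give net growth over a period was studied by asymptotic and numerical methods by Cowley \cite{Co} and Hall \cite{Ha}. We know of no earlier proof that a time-periodic flow in a circular pipe is linearly unstable.

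\section{Formulation}

The channel is $\Ch=\R\times\Pi$, with $\Pi\subset\R^2$ a smooth bounded domain and wall $\Sigma=\partial\Ch$. In the frame attached to it, the body occupies a smooth bounded domain $\Bd$ with $\overline\Bd\subset\Ch$ and boundary $\Gamma$. The fluid has unit density and viscosity $\nu>0$, and fills the connected set $\Omega=\Ch\setminus\overline\Bd$. If $\mm>0$ is the mass, $\ks>0$ the stiffness and $z$ the displacement, the initial value problem for the model of \cite{MM} is
\begin{equation}\label{eq:main}
\begin{aligned}
&\partial_tu+(u-\dot ze_1)\cdot\nabla u=\nu\Delta u-\nabla p+f,\qquad \div u=0\quad\text{in }\Omega,\\
&\mm\ddot z+\ks z=\int_\Gamma e_1\cdot\big(\nu(\nabla u+\nabla u^T)-pI\big)n\,dS+g,\\
&u=\dot ze_1\ \text{on }\Gamma,\qquad u=0\ \text{on }\Sigma,\qquad \int_\Pi u_1\,dx_2dx_3=\phi(t),\\
&u(0)=u_0,\qquad z(0)=z_0 .
\end{aligned}
\end{equation}
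Here $n$ points into the fluid. We extend $u$ by $\dot ze_1$ to $\Bd$, so that $u_0$ also prescribes $\dot z(0)$.

Let $\Ch_j=(j-1,j+1)\times\Pi$ and $\norm{u}_\ul=\sup_{j\in\mathbb Z}\norm{u}_{L^2(\Ch_j)}$. Our only assumption on the forcing is
\begin{equation}\label{eq:data}
M:=\sup_{t\ge0}\int_t^{t+1}\big(\phi^2+\dot\phi^2+\norm f_\ul^2+g^2\big)\,ds<\infty .
\end{equation}
It holds for all periodic data with the regularity assumed in \cite{MM}.

\section{Function Spaces and Preliminaries}

We write $(\cdot,\cdot)$ for the product of $L^2(\Omega)$. We give $L^2(\Ch)$ the product
\[
\ip vw=(v,w)+\frac{\mm}{|\Bd|}\int_\Bd v\cdot w\,dx
\]
with norm $\norm\cdot$, and denote the norm of $W^{1,2}(\Ch)$ by $\norm\cdot_1$. Let $H_{loc}$ consist of the fields $v\in L^2_{loc}(\overline\Ch)$ that are solenoidal, tangent to $\Sigma$, have zero flux, and equal a constant $\beta(v)e_1$ in $\Bd$. Set
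\[
H=H_{loc}\cap L^2(\Ch),\quad H_\ul=\{v\in H_{loc}:\norm v_\ul<\infty\},\quad V=H\cap W^{1,2}_0(\Ch).
\]
Let $P$ be the orthogonal projection onto $H$, let $A$ be the self-adjoint operator in $H$ given by the form $(\nabla v,\nabla w)$ on $V$, and put $J_s=(1+s^2A)^{-1}P$.

Fix $X_0$ with $\overline\Bd\subset\{|x_1|<X_0-2\}$. A \emph{weight} is a positive function $\sigma(x_1)$ of class $C^2$, constant on $[-X_0,X_0]$, with $|\sigma'|+|\sigma''|\le\sigma$. Poincar\'e's inequality in $\Pi$ gives $\norm{\sigma v}_1\le C\norm{\sigma\nabla v}$ if $v=0$ on $\Sigma$.

Let $\mathfrak B_j$ be the translate to $\Ch_j$ of the Bogovskii operator of $\Ch_0$. It is bounded from $L^2$ to $W_0^{1,2}$, it inverts the divergence on functions of zero mean, and its adjoint is bounded from $L^2$ to $W^{1,2}$ \cite{GHH}. Let $\xi_j(x_1)=\xi_0(x_1-j)$ be a smooth partition of unity subordinate to the $\Ch_j$. For any $\sigma\in C^2(\R)$ that is constant on $[-X_0,X_0]$, set
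\[
W_\sigma f=\sum_j\mathfrak B_j(\xi_j\sigma'f_1),\qquad S_\sigma f=\sigma f-W_\sigma f .
\]
Then $S_\sigma$ preserves $H_{loc}$ and the no-slip condition. With $\sigma$ a cut-off function, it approximates a field by fields of bounded support. If $\sigma_1,\sigma_2$ are weights and $|\sigma'|+|\sigma''|\le\kappa\sigma_1/\sigma_2$, summation over $j$ gives
\begin{equation}\label{eq:W}
\norm{\sigma_2W_\sigma f}_1+\norm{\sigma_2W_\sigma^*f}_1\le C\kappa\norm{\sigma_1f}.
\end{equation}

\begin{lem}\label{lem:J}
There is $\ep_1>0$ such that, for all weights with $|\sigma'|+|\sigma''|\le\ep_1\sigma$ and all $0<s\le1$,
\begin{align}
\norm{\sigma J_sf}+s\norm{\sigma\nabla J_sf}&\le C\norm{\sigma f},&&f\in L^2,\label{eq:J1}\\
\norm{\sigma(f-J_sf)}+s\norm{\sigma\nabla J_sf}&\le Cs\norm{\sigma\nabla f},&&f\in V,\label{eq:J2}\\
\norm{\sigma\nabla J_sf}&\le C\big(\norm{\sigma f}_1+s^{-\frac12}\norm{\sigma f}^{\frac12}\norm{\sigma f}_1^{\frac12}\big),&&f\in W^{1,2}.\label{eq:J3}
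\end{align}
\end{lem}
\begin{proof}
Replacing $\sigma$ by $\sigma/(1+\sigma/n)$, we may assume that it is bounded. Suppose that $u\in V$ satisfies
\[
\ip uw+s^2(\nabla u,\nabla w)=\ip fw+s(F,\nabla w),\qquad w\in V.
\]
Take $w=S_{\sigma^2}u$. By \eqref{eq:W}, for small $\ep_1$ we get $\norm{\sigma u}+s\norm{\sigma\nabla u}\le C(\norm{\sigma f}+\norm{\sigma F})$. This proves \eqref{eq:J1}. It also proves \eqref{eq:J2}, since $f-J_sf$ solves this problem with data $(0,s\nabla f)$.

We next prove \eqref{eq:J3} for $\sigma=1$. Local regularity for the Neumann problem and for the steady Stokes problem \cite{Ga}, summed over $j$, gives
\[
\norm{Pf}_{W^{1,2}(\Omega)}\le C\norm f_1,\qquad \norm w_{W^{2,2}(\Omega)}\le C\norm{Aw}.
\]
Fix $\psi_0\in V$ with $\beta(\psi_0)=1$ and write $Pf=\beta(Pf)\psi_0+f_0$. Then $f_0$ vanishes in $\Bd$ and is orthogonal to gradients in $L^2(\Omega)$. Hence $\ip f{Aw}=\beta(Pf)(\nabla\psi_0,\nabla w)-(f_0,\Delta w)$. Integrating by parts and applying the multiplicative trace inequality to $f_0$ and $\nabla w$, we find
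\[
|\ip f{Aw}|\le C\norm f_1\norm{\nabla w}+C\big(\norm f\,\norm f_1\norm{\nabla w}\,\norm{Aw}\big)^{1/2}.
\]
For $w=J_s^2f$ the left side is $\norm{\nabla J_sf}^2$, while $\norm{\nabla w}$ and $s\norm{Aw}$ are at most $\norm{\nabla J_sf}$. This gives the claim.

For general $\sigma$, test the equation of $u=J_sf$ with $S_\sigma w$. The result is
\[
\ip{S_\sigma u}w+s^2(\nabla S_\sigma u,\nabla w)=\ip{\tilde f}w+s^2\ell(w),
\]
where $\tilde f=\sigma f-W_\sigma^*f+(W_\sigma^*-W_\sigma)u$ and $\ell(w)=(\nabla S_\sigma u,\nabla w)-(\nabla u,\nabla S_\sigma w)$. By \eqref{eq:W} and \eqref{eq:J1},
\[
\norm{\tilde f}\le C\norm{\sigma f},\qquad\norm{\tilde f}_1\le C\norm{\sigma f}_1,\qquad|\ell(w)|\le C\ep_1\norm{\sigma\nabla u}\norm{\nabla w}.
\]
Thus $\norm{\sigma\nabla u}\le\norm{\nabla J_s\tilde f}+C\ep_1\norm{\sigma\nabla u}$, and the case $\sigma=1$ applies.
\end{proof}

Fix a smooth function $\varrho$ with $\varrho=0$ on $[-X_0,X_0]$ and $\varrho(x_1)=x_1$ for $|x_1|\ge X_0+1$. For $j\in\mathbb Z$ and $0<\ep\le\ep_0$ let
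\[
\omega=\omega_{\ep,j}=\big(1+\ep^2(\varrho(x_1)-j)^2\big)^{-1/2},\qquad\theta=\omega^2 .
\]
Then $|\omega'|+|\omega''|\le C\ep\omega^2$ and $|\theta'|+|\theta''|\le C\ep\omega^3$. We take $\ep_0$ so small that Lemma \ref{lem:J} applies to $\omega^{\pm1}$ and $\omega^{\pm2}$.

\begin{lem}\label{lem:Z}
There is a linear operator $Z=Z_{\ep,j}$, defined for $v\in H_{loc}$ with $\omega v\in L^2$, such that
\[
\theta v-Zv\in H_{loc},\qquad\ip{Zv}w=\ip v{Zw},\qquad\norm{\omega^{-2}Zv}\le C\ep\norm{\omega v}.
\]
If $\omega v\in W_0^{1,2}(\Ch)$, then $Zv=0$ on $\Sigma$ and
\begin{equation}\label{eq:Z}
\norm{\omega^{-2}\nabla Zv}\le C\ep\norm{\omega v}^{2/3}\norm{\omega\nabla v}^{1/3}.
\end{equation}
The constants do not depend on $\ep$ or $j$.
\end{lem}
\begin{proof}
By density it suffices to treat fields of bounded support. Put
\begin{gather*}
G=W_\theta-W_\theta^*,\qquad Q_s=-s\,\partial_sJ_s=2(1-J_s)J_s,\\
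R=\tfrac12J_1GJ_1+\int_0^1J_sGQ_s\,\frac{ds}s,\qquad Z=W_\theta-R .
\end{gather*}
By \eqref{eq:J2}, $\norm{\sigma Q_sf}\le Cs\norm{\sigma\nabla J_sf}$. So \eqref{eq:W}, \eqref{eq:J1} and \eqref{eq:J2} give
\[
\norm{\omega^{-2}GQ_sv}_1\le C\ep\min\{\norm{\omega v},\,s\norm{\omega\nabla v}\}.
\]
From \eqref{eq:J3} and \eqref{eq:W} we get $\norm{\omega^{-1}Q_sGw}\le C\ep s^{1/2}\norm{\omega^2w}$. By duality,
\[
\norm{\omega^{-2}GQ_sv}\le C\ep s^{1/2}\norm{\omega v}.
\]
With \eqref{eq:J1}, this shows that the integral converges and gives the $L^2$ bound. Inserting both estimates in \eqref{eq:J3}, we obtain
\[
\norm{\omega^{-2}\nabla J_sGQ_sv}\le C\ep\min\{s^{-1/4}\norm{\omega v},\,s^{1/2}\norm{\omega\nabla v}\}.
\]
Integration in $ds/s$ gives $Rv\in V$ and \eqref{eq:Z}. Finally, $G^*=-G$ and $J_s\to P$ strongly as $s\to0$, so
\[
R-R^*=J_1GJ_1-\int_0^1\partial_s(J_sGJ_s)\,ds=PGP .
\]
This is the symmetry of $Z$.
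\end{proof}

\section{Re-formulation and Physical Considerations}

We carry the flux in a thin layer at the wall, in the manner of Hopf. Let $r=\dist(\cdot,\partial\Pi)$ and $0\le\vartheta\in C_0^\infty(1,2)$, $\vartheta\ne0$. For small $\eta$ put
\[
h=\frac{c_\eta\,\vartheta(\log r/\log\eta)}{r|\log\eta|},\qquad\int_\Pi h=1 .
\]
The constants $c_\eta$ stay bounded, so $r^2|\nabla h|\le C/|\log\eta|$. By \eqref{eq:data}, $\phi$ is bounded. By Hardy's inequality we can therefore fix $\eta$ so that $a=\phi(t)he_1$ vanishes near $\overline\Bd$ and
\begin{equation}\label{eq:hopf}
|(v\cdot\nabla a,\sigma^2v)|\le\tfrac\nu4\norm{\sigma\nabla v}^2
\end{equation}
for all weights $\sigma$ and all $v$ vanishing on $\Sigma$. Set
\begin{gather*}
v=u-a,\qquad b=v+a-\dot ze_1,\qquad F=f-\partial_ta+\nu\Delta a,\\
N(w)=\nu(\nabla v,\nabla w)-(b\cdot\nabla w,v)+(v\cdot\nabla a-F,w)+(\ks z-g)\beta(w).
\end{gather*}

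\begin{dfn}
Let $u_0-a(0)\in H_\ul$ and $z_0\in\R$. A pair $(u,z)$ is a \emph{weak solution} of \eqref{eq:main} if
\begin{enumerate}
\item for each $\tau>0$, $v\in L^\infty(0,\tau;H_\ul)$ and $\sup_j\norm{\nabla v}_{L^2(\Ch_j\times(0,\tau))}<\infty$, and $v=0$ on $\Sigma$;
\item $u$ is weakly continuous in $L^2_{loc}(\overline\Ch)$, $u(0)=u_0$, and $z=z_0+\int_0^t\beta(v)\,ds$;
\item $\frac d{dt}\ip vw+N(w)=0$ for all $w\in V$ of bounded support.
\end{enumerate}
It is \emph{suitable} if, for all $\omega=\omega_{\ep,j}$ and all $0\le\eta\in C_0^1([0,\infty))$,
\begin{equation}\label{eq:suit}
\int_0^\infty(D\eta-E\dot\eta)\,dt\le E(0)\eta(0),
\end{equation}
where
\begin{align*}
E&=\tfrac12\ip{\theta v-Zv}v+\tfrac12\theta(0)\ks z^2,\\
D&=\nu(\nabla v,\nabla(\theta v))-\tfrac12(\theta'b_1v,v)+(v\cdot\nabla a-F,\theta v)-\theta(0)g\dot z-N(Zv).
\end{align*}
\end{dfn}

\begin{rmk}
Condition \eqref{eq:suit} is the usual local energy inequality \cite{CKN}, up to the boundary, with the pressure eliminated. For the weight $\theta$ that inequality reads
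\[
\tfrac12\tfrac d{dt}\big(\ip{\theta v}v+\theta(0)\ks z^2\big)+D+N(Zv)\le(p,\theta'v_1).
\]
Suppose that $p$, minus its cross-sectional mean, is uniformly locally in $L^{3/2}$ in space and time. Mollify the equations in time and test with $Z$ applied to the mollified $v$. Since $Z$ is symmetric and $\div Zv=\theta'v_1$, we obtain in the limit, by \eqref{eq:Z}, that $\frac12\frac d{dt}\ip{Zv}v+N(Zv)=(p,\theta'v_1)$. Subtraction gives \eqref{eq:suit}. So the class contains the uniformly local solutions that are suitable in the usual sense, and in particular the strong ones.
\end{rmk}

The next lemma controls the drag. Let $d_0=\int_{|x_1|<X_0}|\nabla v|^2dx$ and $q=1+\norm F_\ul^2+g^2$.

\begin{lem}\label{lem:drag}
For each $\delta\in(0,1)$ there is a smooth $\psi\in V$, supported in $\{|x_1|<X_0\}$, such that every weak solution satisfies
\[
\frac d{dt}\big(z\ip v\psi\big)+\frac\ks2z^2\le(C\delta|z|+C_\delta)\,d_0+C_\delta\,q,
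\]
with $C$ independent of $\delta$.
\end{lem}
\begin{proof}
Let $r=\dist(\cdot,\Bd)$, and let $\vartheta$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For a small fixed $r_0$ put $\psi=\operatorname{curl}\big(\vartheta(\delta\log(r/r_0))\,x_2e_3\big)$. Then $\psi=e_1$ near $\overline\Bd$, $|\nabla\psi|\le C\delta r^{-2}$, and $a=0$ on the support of $\psi$. There $b=v-\dot ze_1$, which vanishes on $\Gamma$. Hence $(b\cdot\nabla\psi,e_1)=0$, and Hardy's inequality gives
\[
|(b\cdot\nabla\psi,v)|=|(b\cdot\nabla\psi,v-\dot ze_1)|\le C\delta d_0 .
\]
Consequently $|\frac d{dt}\ip v\psi+\ks z|\le C\delta d_0+C_\delta(d_0+q)^{1/2}$. Multiply by $z$, and use Young's inequality and $|\dot z\ip v\psi|\le C_\delta d_0$.
\end{proof}

\section{Bounded Motions}

In this section we show that the oscillator cannot resonate.

\begin{thm}\label{thm:bounded}
Assume \eqref{eq:data}. For all $u_0\in a(0)+H_\ul$ and $z_0\in\R$, problem \eqref{eq:main} has a suitable weak solution. There is a constant $C$, depending only on $\Pi,\Bd,\nu,\mm,\ks$ and $M$, such that every suitable weak solution satisfies, with $R_0=1+|z_0|+\norm{u_0}_\ul^2$,
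\[
|z(t)|+|\dot z(t)|+\norm{u(t)}_\ul\le
\begin{cases}CR_0,&t\ge0,\\ C,&t\ge CR_0.\end{cases}
\]
\end{thm}
\begin{proof}
\emph{Step 1: the weighted energy.} Let $e=\norm{\omega v}^2$ and $d=\norm{\omega\nabla v}^2$. We have
\[
e+\theta(0)\dot z^2\le Cd,\quad\norm{\omega v}_{L^3}^3\le Ce^{1/2}d,\quad\norm{\omega v}_{L^4}^2\le Ce^{1/4}d^{3/4},\quad\norm{\omega F}^2\le Cq/\ep .
\]
By these bounds and \eqref{eq:Z},
\[
|(\theta'b_1v,v)|+|(b\cdot\nabla Zv,v)|\le C\ep(1+e^{1/2}+|\dot z|)\,d .
\]
The other terms of $N(Zv)$ are at most $C\ep d+C\ep(\norm{\omega F}+|z|+|g|)d^{1/2}$. With \eqref{eq:hopf} and Young's inequality we obtain, for small $\ep$,
\begin{equation}\label{eq:D}
D\ge\tfrac\nu2d-C\ep(e^{1/2}+|\dot z|)\,d-C\ep^2z^2-Cq/\ep .
\end{equation}

\emph{Step 2: the spring.} With $\psi$ from Lemma \ref{lem:drag}, define for the weight $\omega_{\ep,j}$
\[
Y_j=e+\theta(0)\ks z^2,\qquad G_j=E+\frac\ep\delta\,\theta(0)z\ip v\psi .
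\]
Since $\theta(0)d_0\le d$, we deduce from \eqref{eq:suit}, \eqref{eq:D} and Lemma \ref{lem:drag} that
\begin{multline*}
\dot G_j+\frac\nu2d+\frac\ep{2\delta}\theta(0)\ks z^2\\
\le\big[C\ep(e^{1/2}+|\dot z|+|z|)+C_\delta\ep\big]d+C\ep^2z^2+\Big(\frac C\ep+C_\delta\ep\Big)q .
\end{multline*}
As $\omega_{\ep,0}(0)=1$, we have $z^2+\dot z^2\le CY_0$. So there is $\kappa\in(0,1)$, independent of $\delta$ and $\ep$, such that the first term in the brackets is at most $\nu/8$ when
\begin{equation}\label{eq:boot}
\ep^2Y_0\le\kappa,\qquad\ep^2Y_j\le\kappa .
\end{equation}
Hence there is $\ep_\delta\le\delta$ such that, for $\ep\le\ep_\delta$, we have $Y_j/4\le G_j\le Y_j$ and, while \eqref{eq:boot} holds,
\begin{equation}\label{eq:G}
\dot G_j+\frac\ep{2\delta}G_j+\frac\nu8d\le\frac{C_1q}\ep .
\end{equation}
Here $C_1$ does not depend on $\delta$. By \eqref{eq:data}, integration gives
\begin{equation}\label{eq:Gint}
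\ep^2G_j(t)\le\ep^2G_j(t_0)\exp\Big(-\frac{\ep(t-t_0)}{2\delta}\Big)+C_2\delta,
\end{equation}
with $C_2$ independent of $\delta$. We now fix $\delta$ with $C_2\delta\le\kappa/512$.

\emph{Step 3: iteration.} We use only the values $\ep=2^{-n}\ep_\delta$. By \eqref{eq:suit}, each $G_j$ agrees almost everywhere with a function of locally bounded variation without upward jumps, whose right limit at $0$ is at most $G_j(0)$. The times below are $0$ or lie outside one common null set. Suppose that
\begin{equation}\label{eq:start}
\ep^2\sup_jY_j(t_0)\le\kappa/16 .
\end{equation}
Condition \eqref{eq:boot} holds as long as $\ep^2G_0$ and $\ep^2G_j$ are at most $\kappa/4$, and the right side of \eqref{eq:Gint} is less than $\kappa/8$. Thus \eqref{eq:Gint} holds for all $t\ge t_0$, first for $j=0$ and then for every $j$. It follows that $\ep^2Y_j(t)\le\kappa$ for $t\ge t_0$, and that $\ep^2Y_j(t)\le\kappa/64$ for $t\ge t_0+7\delta/\ep$. Since $\omega_{2\ep,j}\le\omega_{\ep,j}$, the latter gives \eqref{eq:start} for $2\ep$.

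Initially $Y_j(0)\le C(\ep^{-1}\norm{v(0)}_\ul^2+z_0^2)$. So \eqref{eq:start} holds at $t_0=0$ for some $\ep\ge1/(CR_0)$. Repeated doubling reaches $\ep_\delta$ in a total time at most $CR_0$. Since $z^2+\dot z^2+\norm v_\ul^2\le C\sup_jY_j$, both bounds follow for almost every $t$, and by weak continuity for every $t$.

\emph{Step 4: existence.} Truncate $F$ to $|x_1|<n$, and replace $v(0)$ by $S_{\sigma_n}v(0)$, where $\sigma_n$ is a cut-off at scale $n$. Replace $b$ by
\[
b^n=J_{1/n}v+a-\beta(J_{1/n}v)e_1 .
\]
By \eqref{eq:hopf}, the Galerkin method gives a global solution $v^n\in L^\infty(0,\tau;H)\cap L^2(0,\tau;V)$. Since $J_{1/n}v^n\in L^\infty(0,\tau;V)$, we have $\partial_tv^n\in L^2(0,\tau;V')$. The operator $\theta-Z$ is symmetric and is bounded on $H$ and on $V$. Testing with $\theta v^n-Zv^n$ therefore gives \eqref{eq:suit} as an equality, with $b^n$ in place of $b$.

By \eqref{eq:J1} and \eqref{eq:J2}, the weighted norms of $J_{1/n}v$ and of its gradient are bounded by those of $v$, and $|\beta(J_{1/n}v)|\le CY_0^{1/2}$. In particular $\theta(0)|(b^n\cdot\nabla\psi,v)|\le C\delta d$. So Steps 1--3 apply uniformly in $n$. With \eqref{eq:G}, they bound $v^n$ in the norms of item 1 of the definition.

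For $w\in V$ of bounded support, the functions $\ip{v^n}w$ are equicontinuous. Such $w$ separate the points of $H_\ul$: a field $v$ orthogonal to all of them is, by approximation, orthogonal to $S_\theta v$, and $\ip v{S_\theta v}\ge\frac12\norm{\omega v}^2$ for small $\ep$. Thus a subsequence converges weakly in $L^2_{loc}(\overline\Ch)$, locally uniformly in $t$, to some $v$. The gradient bound and Rellich's theorem make the convergence strong in $L^2_{loc}$ of space-time. Since $\theta$ is integrable, $\omega v^n\to\omega v$ in $L^r(0,\tau;L^2)$ for all $r<\infty$, and by interpolation in $L^3(\Ch\times(0,\tau))$. By \eqref{eq:J2}, the same holds for $J_{1/n}v^n$.

By \eqref{eq:Z}, $\omega^{-2}\nabla Zv^n$ converges strongly in $L^4(0,\tau;L^2)$, while $\omega^2b^n\otimes v^n$ converges weakly in $L^{4/3}(0,\tau;L^2)$. Hence all terms in item 3 and in \eqref{eq:suit} pass to the limit, except $\nu\int\eta\norm{\omega\nabla v^n}^2dt$, which is lower semicontinuous.
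\end{proof}

\section{Unstable Poiseuille Flows}\label{sec:floquet}

In this section there is no body, $\Pi$ is a disk, and the notation is independent of that above. We choose units in which $\nu$ and the radius are $1$. A \emph{profile} is a real radial function $U(r,t)$, continuous in $t$ with values in $C^2(\overline\Pi)$, such that $U(1,t)=0$ and $U_t-\Delta U$ depends on $t$ only. Profiles form a linear space. If $U$ is $T$-periodic, then $\chi=\ep^{-1}Ue_1$ is the periodic Poiseuille flow determined by its flow rate \cite{BdV}.

We consider perturbations $e^{ikx_1}(u_1(r)e_1+u_r(r)e_r)$ with $k>0$. Let $\mathsf H$ be the subspace of $L^2((0,1),r\,dr;\mathbb C^2)$ given by
\begin{equation}\label{eq:ur}
ru_r=-ik\int_0^ru_1\rho\,d\rho=ik\int_r^1u_1\rho\,d\rho,
\end{equation}
with product $(\cdot,\cdot)$, orthogonal projection $\mathsf P$ and Stokes operator $\mathsf A$. The linearization at $\chi$ is
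\begin{equation}\label{eq:lin}
\ep u_t=L(U(t))u-\ep\mathsf Au,\qquad L(U)u=-\mathsf P(ikUu+U'u_re_1),
\end{equation}
where $'=\partial_r$. The adjoint operator is $L(U)^*w=\mathsf P(ikUw-U'w_1e_r)$. We call $\chi$ \emph{linearly unstable} if, for some $k$, the period map of \eqref{eq:lin} has an eigenvalue of modulus greater than $1$.

By \eqref{eq:ur}, $|u_r|\le C(1-r)^{1/2}\norm u$ and the map $u\mapsto u_r$ is compact. So $L(U)$ is a compact perturbation of a bounded skew-adjoint operator. Its spectrum in $\{\Re\lambda\ge\gamma\}$, $\gamma>0$, consists of finitely many eigenvalues of finite multiplicity, and
\[
\sigma(t)=\max\Re\operatorname{spec}L(U(t))
\]
is continuous.

\begin{lem}\label{lem:ray}
Let $T>0$ and $\phi_0\ge0$, and let $\varpi=2\pi n/T$ with $n$ a sufficiently large integer. There are real $T$-periodic trigonometric polynomials $\psi$, arbitrarily small in any $C^l$, such that the periodic profile with flow rate $\pi(\phi_0+\cos\varpi t+\psi)$ has the following properties for some $k>0$: $\sigma(t)>0$ for all $t$, and $\sigma(0)$ is attained by only one eigenvalue, which is algebraically simple.
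\end{lem}
\begin{proof}
Let $\Im c>0$ and write $ru_r=(U-c)\xi$. If $q$ is $ik$ times the pressure, the equation $L(U)u=-ikcu$ becomes
\[
\xi'=r(U-c)^{-2}q,\qquad q'=k^2(U-c)^2\xi/r,\qquad\xi(0)=\xi(1)=0 .
\]
Let $D_k(c)=\xi(1)$ for the solution with $\xi(0)=0$, $q(0)=1$, and let $u(c)$ be the corresponding velocity. The eigenvalues with positive real part correspond to the zeros of $D_k$, and they are geometrically simple. A generalized eigenvector of rank two would, after normalization, differ from $\partial_cu(c)$ by a multiple of $u(c)$. So simple zeros give algebraically simple eigenvalues. At a zero,
\[
\int_0^1(U-c)^2(|\xi'|^2+k^2|\xi|^2)\,\frac{dr}r=0,
\]
and so $|c|\le\max|U|$, as in \cite{Ho}. As $k\to0$,
\[
D_k(c)\to D_0(c)=\int_0^1\frac{r\,dr}{(U-c)^2},
\]
uniformly in $t$ and locally uniformly in $c$. By Hurwitz's theorem, it suffices to prove the corresponding assertions for the zeros of $D_0$.

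First let $\psi=0$ and $\delta=(2/\varpi)^{1/2}$. Adding a function of $t$ to $U$ only shifts $\Re c$. Up to such a function,
\[
U=2\phi_0(1-r^2)-\Re\Big[a_\delta e^{i\varpi t}\,\frac{I_0((1+i)r/\delta)}{I_0((1+i)/\delta)}\Big],\qquad a_\delta\to1\ \text{ as }\delta\to0,
\]
where $I_0$ is the modified Bessel function. Take any sequence with $\delta\to0$ and $\varpi t\to\tau$ modulo $2\pi$. With $r=1-\delta y$, the last term is $O(e^{-y/2})$, and $U\to-e^{-y}\cos(\tau-y)$ in $C^\infty_{loc}$.

Choose a local minimum $y_0>0$ of this limit whose value $m_0<0$ differs from the value at $y=0$. The second derivative there is some $2\kappa>0$, and the other points at level $m_0$ are finitely many and noncritical. Let $m_\delta$ be the nearby minimum value of $U$, and put $c=m_\delta+\delta^{2/3}\zeta$. Then, locally uniformly in $\Im\zeta>0$,
\[
D_0(c)\to\int_0^1\frac{r\,dr}{(2\phi_0(1-r^2)-m_0)^2}+\int_\R\frac{dY}{(\kappa Y^2-\zeta)^2}.
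\]
Indeed, the second term comes from a neighborhood of $y_0$ rescaled by $\delta^{1/3}$. Each noncritical point at level $m_0$ contributes $O(\delta)$, after a smooth cut-off and two integrations by parts. Elsewhere the integrand is bounded. The first term is a positive constant, and the second equals $\frac\pi{2\sqrt\kappa}(-\zeta)^{-3/2}$. So the limit has a zero with $\arg\zeta=\pi/3$. Hence, for large $n$, $D_0$ has a zero in $\{\Im c>0\}$ at every time. This persists under small perturbations of $U$.

The values at $t=0$ of profiles that are $T$-periodic trigonometric polynomials are dense among real radial $L^2$ functions. To see this, let $\lambda_j$ be the radial Dirichlet eigenvalues, and $1_j\ne0$ the coefficients of the function $1$. If $g$ is orthogonal to $(2\pi il/T-\Delta)^{-1}1$ for all $l\in\mathbb Z$, then all Fourier coefficients of $\sum_j1_jg_je^{-\lambda_jt}/(1-e^{-\lambda_jT})$ on $(0,T)$ vanish. So $g=0$.

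Now let $c_1,\dots,c_N$ be the distinct zeros of $D_0$ at $t=0$ with maximal imaginary part. The derivative of $(D_0(c_j))_j$ with respect to $U$, in the direction $g$, is
\[
\Big(-2\int_0^1g\,(U-c_j)^{-3}r\,dr\Big)_j .
\]
It maps our dense subspace onto $\mathbb C^N$, because the real and imaginary parts of the functions $(U-c_j)^{-3}$ are linearly independent. A small perturbation in a direction with all components nonzero splits the $c_j$ into simple zeros. A second one moves those zeros independently and separates their imaginary parts.
\end{proof}

Fix such $U$ and $k$. From now on $\ep$ tends to $0$ along a sequence, and we pass to subsequences freely. We consider \eqref{eq:lin} with profiles $U_\ep$ that converge to $U$ in $C^2(\overline\Pi)$, uniformly in $t$. A number $\gamma>0$ is \emph{admissible} on a compact interval $I$ if the line $\Re\lambda=\gamma$ misses the spectrum of $L(U(t))$ for all $t\in I$. Part (b) of the next lemma is a three-interval inequality of the kind used in \cite{Si}.

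\begin{lem}\label{lem:three}
Let $\gamma$ be admissible on $[t_1,t_2]$. For small $\ep$, the solutions of \eqref{eq:lin} satisfy:
\begin{enumerate}
\item[(a)] if $\gamma>\sigma(t_1)$, then $\norm{u(t_2)}\le Ce^{\gamma(t_2-t_1)/\ep}\norm{u(t_1)}$;
\item[(b)] $\norm{u(t)}\le C\max\{e^{\gamma(t-t_1)/\ep}\norm{u(t_1)},\,e^{\gamma(t-t_2)/\ep}\norm{u(t_2)}\}$ on $[t_1,t_2]$;
\item[(c)] if $\gamma<\sigma(t_1)$, some nonzero solution has $\norm{u(t_2)}\ge e^{\gamma(t_2-t_1)/\ep}\norm{u(t_1)}$.
\end{enumerate}
Moreover, for any $\gamma,h>0$ and any $t_0$, with $L=L(U(t_0))$:
\begin{enumerate}
\item[(d)] if $\norm{u(t_0+\ep s)}\le Ce^{\gamma s}$ for $-h/\ep\le s\le0$, then along a subsequence $u(t_0+\ep s)\to e^{sL}x$ in $\mathsf H$, locally uniformly in $s$, where $x$ lies in the spectral subspace of $L$ for $\Re\lambda\ge\gamma$.
\end{enumerate}
The same holds for the adjoint equation with time reversed.
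\end{lem}
\begin{proof}
Let $t_\ep\to t_0$, and write $u(s)$ for the solution at time $t_\ep+\ep s$. We claim that, if $u(0)\rightharpoonup x$, then
\begin{equation}\label{eq:frozen}
u(s)=e^{sL}x+\tilde u(s),\qquad\tilde u(s)\rightharpoonup0,\qquad\norm{\tilde u(s)}\le\norm{\tilde u(0)}+o(1),
\end{equation}
locally uniformly in $s\ge0$. Indeed, $e^{-\ep s\mathsf A}\to I$ strongly. By the Dyson series, the propagators and their adjoints converge strongly to $e^{sL}$ and $e^{sL^*}$. So $\tilde u$ is, up to $o(1)$, the solution with datum $u(0)-x$, and it tends weakly to $0$. For that solution $\frac d{ds}\norm{\tilde u}^2\le C\norm{\tilde u_r}\norm{\tilde u}\to0$ by compactness. This proves \eqref{eq:frozen}. Note that
\[
\norm{u(s)}^2=\norm{e^{sL}x}^2+\norm{\tilde u(s)}^2+o(1).
\]

Put $n(s)=e^{-2\gamma s}\norm{u(s)}^2$. The groups $e^{s(L-\gamma)}$ have exponential dichotomies, uniformly for $t_0\in[t_1,t_2]$. So there is $\tau_0$, with $e^{2\gamma\tau_0}\ge4$, such that $4n(\tau)\le n(0)+n(2\tau)$ for $\tau\ge\tau_0$ whenever $u(s)=e^{sL}x$. Normalize $\norm{u(0)}=1$ and argue by contradiction with \eqref{eq:frozen}. We find that, for small $\ep$, all solutions of \eqref{eq:lin} starting in $[t_1,t_2]$ satisfy
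\[
3n(\tau)\le n(0)+n(2\tau),\qquad\tau_0\le\tau\le2\tau_0 .
\]
Divide $[t_1,t_2]$ into equal steps $\ep\tau$ with $\tau$ in this range. The values of $n$ at the nodes form a convex sequence, and within a step $\norm u$ grows by at most a bounded factor. This proves (b). In case (a) the dichotomy has no expanding part, and the same argument gives $n(\tau)\le n(0)$.

For (c), start at $t_1$ from an eigenvector with $\Re\lambda>\gamma$. By \eqref{eq:frozen}, $n(s)>C^2n(0)$ for a large fixed $s$ and small $\ep$, where $C$ is the constant in (b). Now apply (b).

For (d), arrange that $u(-j)\rightharpoonup x_j$ for $j=0,1,\dots$. By \eqref{eq:frozen}, $x_j=e^{-jL}x_0$ and
\[
\limsup_{\ep\to0}\ \sup_{|s|\le j}\norm{u(s)-e^{sL}x_0}\le2Ce^{-\gamma j}.
\]
This gives the convergence. The bound $\norm{e^{-jL}x_0}\le Ce^{-\gamma j}$ places $x_0$ in the stated subspace.
\end{proof}

We next show that a growing solution has a Stokes layer at the wall.

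\begin{lem}\label{lem:layer}
Write $u(s)$ for a solution at time $t_0+\ep s$. Let $\gamma_0,\gamma>0$, and let $\varrho(s)=e^{\gamma_0s}$ for $s\le0$ and $\varrho(s)=e^{\gamma s}$ for $s\ge0$. Suppose that $\norm{u(0)}=1$ and $\norm{u(s)}\le C\varrho(s)$ on $[-h/\ep,h/\ep]$, or on $[-h/\ep,0]$. Then, in that interval and for $s\ge-h/(2\ep)$,
\begin{equation}\label{eq:sup}
|u_1|\le C\varrho(s),\qquad|u_r|\le C(1-r)\varrho(s).
\end{equation}
Along a subsequence, locally uniformly in $Y\ge0$ and $s$,
\begin{equation}\label{eq:stokes}
u_1(1-\sqrt\ep\,Y,s)\to\sum_\lambda A_\lambda(\partial_\lambda)\big[e^{\lambda s}(1-e^{-\sqrt\lambda\,Y})\big].
\end{equation}
The sum is over the eigenvalues present in the limit $e^{sL}x$ of Lemma \ref{lem:three}(d), and the $A_\lambda$ are nonzero polynomials. The same holds for the adjoint equation with time reversed.
\end{lem}
\begin{proof}
Both equations have the form
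\begin{align*}
\partial_su_1+ikp&=F_1+\ep(\Delta-k^2)u_1,\\
\partial_su_r+p'&=F_r-\ep(iku_1'+k^2u_r),
\end{align*}
with $F=-ikU_\ep u-U_\ep'u_re_1$ or $F=ikU_\ep u-U_\ep'u_1e_r$. The function $\hat u=u_1+ik\int_r^1u_r\,d\rho$ vanishes at $r=1$ and satisfies $\Delta\hat u=(\Delta-k^2)u_1$. Integrating the second equation from $r$ to $1$, we find
\begin{equation}\label{eq:scalar}
\partial_s\hat u\pm ikU_\ep\hat u-\ep(\Delta-k^2)\hat u=\mathcal G+\partial_s\Phi,\qquad\Phi(s)=-ik\int_{-h/\ep}^sp|_{r=1}.
\end{equation}
Here $\mathcal G=F_1+ik\int_r^1F_r\,d\rho\pm ikU_\ep\hat u$, with the upper sign in the first case. The terms $U_\ep u_1$ cancel in $\mathcal G$. Since $|U_\ep'|\le Cr$, we have $|\mathcal G|\le C(1-r)^{1/2}\norm u$.

Test \eqref{eq:scalar} with a function in $C_0^\infty(\Pi)$ of integral $1$, and integrate in $s$. This gives $|\Phi|\le C\varrho$. By Lemma \ref{lem:three}(d), it also shows that $\Phi$ converges locally uniformly, and that the limits satisfy
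\[
\hat u(s)=\Phi(s)+\int_{-\infty}^s(\mathcal G\mp ikU\hat u).
\]
Generalized eigenfunctions with $\Re\lambda>0$ solve differential equations that are regular on $(0,1]$. So we may set $r=1$, and the limit of $\Phi$ is the wall value $(e^{sL}x)_1(1)$. We write it as $\sum A_\lambda(\partial_\lambda)e^{\lambda s}$.

The leading coefficient of each exponential in $e^{sL}x$ is an eigenfunction. If an eigenfunction of $L$ or $L^*$ had $u_1(1)=0$, the axial equation would give $p(1)=0$. Then $(u_r,p)$ would solve a regular first order system with zero data at $r=1$, and would vanish. Hence $A_\lambda\ne0$.

The function $y=\hat u-\Phi$ equals $-\Phi$ at $r=1$ and solves
\[
\partial_sy\pm ikU_\ep y-\ep(\Delta-k^2)y=\mathcal G\mp ikU_\ep\Phi-\ep k^2\Phi .
\]
As $U_\ep$ is real, Kato's inequality gives $(\partial_s-\ep\Delta)|y|\le C\varrho$. For $s\ge-h/(2\ep)$, the Dirichlet heat semigroup bounds the contribution of the datum at $-h/\ep$ by $C\varrho(-h/\ep)$ in $L^\infty$. The maximum principle gives the first bound in \eqref{eq:sup}, and \eqref{eq:ur} gives the second.

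In the variables $(Y,s)$, the potential and the right side tend to $0$ locally uniformly, and the boundary values are equicontinuous. So the functions $y$ are locally equicontinuous. Any limit solves $y_s=y_{YY}$, has boundary value $-\sum A_\lambda(\partial_\lambda)e^{\lambda s}$, and is bounded by $C\varrho(s)$. By the maximum principle it is unique, and \eqref{eq:stokes} follows.
\end{proof}

The following lemma transfers growth from slower modes to faster ones.

\begin{lem}\label{lem:kick}
Let $\gamma_0>0$, $0<\gamma<\gamma'$ and $l\in\mathbb N$. Let $v$ satisfy the hypotheses of Lemma \ref{lem:layer} on $[-h/\ep,h/\ep]$. Let $w$ solve the adjoint equation, with $\norm{w(t_0)}=1$ and $\norm{w(t_0+\ep s)}\le Ce^{-\gamma's}$ for $0\le s\le h/\ep$.

Then, along a subsequence, there are a profile $\eta$, of class $C^l$ in $t$ and supported in $[t_0,t_0+h/2]$, and real numbers $\alpha_\ep\to0$ with the following property. The solution $\tilde v$ for the profile $U_\ep+\alpha_\ep\eta$, with $\tilde v(t_0)=v(t_0)$, satisfies
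\[
|(\tilde v(t_0+h),w(t_0+h))|\ge e^{-o(1)/\ep}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: the perturbation.} Let $t_0=0$, and let $m\ge l+2$ be an integer to be chosen. Let $\zeta^0$ solve the heat equation in $\Pi$, vanish for $t\le0$, and equal $t^m$ at $r=1$ for $t>0$. For $t>0$, its Bessel expansion shows that it is entire in $r$ and that $\varphi(t)=\zeta^0(0,t)$ is analytic. So
\[
\zeta^0(r,t)=\sum_{n\ge0}\frac{\varphi^{(n)}(t)\,r^{2n}}{4^n(n!)^2}.
\]
As in \cite{LMR}, replace $\varphi$ by its product with a cut-off of Gevrey class $3/2$, equal to $1$ for $t\le h/4$ and to $0$ for $t\ge h/2$. The series converges to a solution $\zeta$ of the heat equation which equals $\zeta^0$ for $t\le h/4$ and vanishes for $t\ge h/2$. We take $\eta=\zeta-\zeta(1,t)$.

Let $Z_\ep(Y,s)=\ep^{-m}\zeta(1-\sqrt\ep\,Y,\ep s)$. For every $\beta>0$ there are $C,c>0$ with
\begin{equation}\label{eq:Zbound}
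|Z_\ep|+|\partial_YZ_\ep|\le Ce^{\beta s-cY},\qquad s\ge0,\quad0\le Y\le\ep^{-1/2}.
\end{equation}
For $s\le h/(4\ep)$, compare $Z_\ep$ and $\partial_sZ_\ep$ with multiples of $e^{\beta s}I_0(r\sqrt{\beta/\ep})/I_0(\sqrt{\beta/\ep})$, and use $r\zeta'=\int_0^r\zeta_t\rho\,d\rho$. For larger $s$, the right side of \eqref{eq:Zbound} exceeds every power of $1/\ep$. Moreover, $Z_\ep$ and $\partial_YZ_\ep$ converge to $Z$ and $Z_Y$, where $Z$ solves the heat equation on the half-line with zero initial value and boundary value $s^m$. Thus
\begin{equation}\label{eq:lap}
\int_0^\infty Ze^{-\xi s}ds=e^{-\sqrt\xi\,Y}\int_0^\infty s^me^{-\xi s}ds,\qquad\Re\xi>0 .
\end{equation}

\emph{Step 2: the first variation.} For $\alpha\in\mathbb C$, let $v^\alpha$ solve \eqref{eq:lin} with $U_\ep+\alpha\zeta$ and datum $v(0)$, and put $\mathcal P(\alpha)=(v^\alpha(h),w(h))$. For real $\alpha$, replacing $\zeta$ by $\eta$ multiplies $v^\alpha$ by a number of modulus one. The function $\mathcal P$ is entire, $|\mathcal P|\le e^{C/\ep}$ on the unit disk, and
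\[
\mathcal P'(0)=\ep^{-1}\int_0^{h/2}(L(\zeta)v,w)\,dt .
\]
By Lemma \ref{lem:layer}, along a subsequence independent of $m$, $v_1$ and $\overline{w_1}$ converge in the variables $(Y,s)$ to
\begin{align*}
V&=\sum_\lambda A_\lambda(\partial_\lambda)\big[e^{\lambda s}(1-e^{-\sqrt\lambda\,Y})\big],\\
W&=\sum_\mu B_\mu(\partial_\mu)\big[e^{-\mu s}(1-e^{-\sqrt\mu\,Y})\big].
\end{align*}
The sums are not empty, and the growth bounds give $0<\Re\lambda\le\gamma<\gamma'\le\Re\mu$. By \eqref{eq:ur}, $\ep^{-1/2}v_r\to ik\int_0^YV$. The bounds \eqref{eq:sup} and \eqref{eq:Zbound}, with $\beta<\gamma'-\gamma$, allow dominated convergence. We obtain
\begin{gather*}
\mathcal P'(0)=-ik\ep^{m+1/2}(\mathcal I_m+o(1)),\\
\mathcal I_m=\int_0^\infty\!\!\int_0^\infty\Big(ZV-Z_Y\int_0^YV\Big)W\,dY\,ds .
\end{gather*}
By \eqref{eq:lap}, $\mathcal I_m=\int_0^\infty s^m\,\Xi(s)\,ds$, where
\[
\Xi(s)=\sum_{\lambda,\mu}A_\lambda(\partial_\lambda)B_\mu(\partial_\mu)\big[\Theta(\lambda,\mu)e^{(\lambda-\mu)s}\big]
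\]
and, with $a=\sqrt{\mu-\lambda}$, $b=\sqrt\lambda$, $c=\sqrt\mu$,
\begin{align*}
\Theta&=\int_0^\infty e^{-aY}\Big(1-e^{-bY}+a\int_0^Y(1-e^{-by})\,dy\Big)(1-e^{-cY})\,dY\\
&=\frac{2b}{a(a+b)}-\frac{b(2a+c)}{(a+c)^2(a+b+c)} .
\end{align*}

\emph{Step 3: the coupling does not vanish.} Put $x=b/(a+c)$. Since $c^2=a^2+b^2$, the triple $(a,b,c)$ is proportional to $(1-x^2,2x,1+x^2)$. Also $|x|^2=|c-a|/|c+a|<1$, because $a$ and $c$ have arguments in $(-\pi/4,\pi/4)$. Up to a nonzero factor, $\Theta$ equals
\[
16(1+x)-(1-x^2)(1+2x-x^2)(3-x^2)=(1+x)(1+x^2)(x^3-3x^2-3x+13).
\]
This has no zero in $|x|<1$. So $\Theta\ne0$.

Order $\mathbb C$ lexicographically, and take the largest $\lambda$ and the smallest $\mu$. The exponent $\lambda-\mu$ then occurs only once in $\Xi$, with leading coefficient a nonzero multiple of $\Theta(\lambda,\mu)$. Thus the Laplace transform of $\Xi$ is a nonzero rational function vanishing at infinity. It is not a polynomial, so $\mathcal I_m\ne0$ for infinitely many $m$. Fix such an $m\ge l+2$. Then $|\mathcal P'(0)|\ge\ep^{m+1}$ for small $\ep$.

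\emph{Step 4: a real parameter.} Fix $\kappa,\alpha_0\in(0,1)$, and suppose that $|\mathcal P|\le e^{-\kappa/\ep}$ on $[-\alpha_0,\alpha_0]$. The two-constants theorem, in each half of the disk $|\alpha|<\alpha_0$, gives $|\mathcal P|\le e^{-\kappa/(2\ep)}$ on a smaller disk independent of $\ep$. For small $\ep$, Cauchy's estimate then contradicts Step 3. Letting $\kappa$ and $\alpha_0$ tend to $0$ slowly with $\ep$ gives $\alpha_\ep$.
\end{proof}

\begin{thm}\label{thm:floquet}
Let $\Pi$ be a disk, $T>0$ and $\phi_0\ge0$, and let $n$ be a sufficiently large integer. For every $l\in\mathbb N$ and $\delta>0$ there are $\ep\in(0,\delta)$ and a real $T$-periodic trigonometric polynomial $\psi$, with $\norm\psi_{C^l}<\delta$, such that the periodic Poiseuille flow with flow rate
\[
\phi(t)=\frac\pi\ep\Big(\phi_0+\cos\frac{2\pi nt}T+\psi(t)\Big)
\]
is linearly unstable to axisymmetric perturbations.
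\end{thm}
\begin{proof}
Take $U$ and $k$ from Lemma \ref{lem:ray}. Choose $0<\gamma_-<\gamma_+<\gamma_*<\sigma(0)$ so that the simple leading eigenvalue is the only spectrum of $L(U(0))$ in $\Re\lambda\ge\gamma_-$. Choose $\ell=T/N_0$, with an integer $N_0\ge3$, so that these three numbers are admissible on $[-\ell,\ell]$. We shall modify $U$ in $[\ell,T]$ only, and extend it periodically.

\emph{Step 1: the interval $[0,\ell]$.} The propagator $\mathcal U$ over $[0,\ell]$ is compact. Write $\mathcal U=\Lambda(\cdot,y)x+\mathcal E$, where $\Lambda=\norm{\mathcal U}$, $x$ and $y$ are unit singular vectors, and $\norm{\mathcal E}$ is the second singular value. For small $\ep$,
\begin{equation}\label{eq:gap}
\Lambda\ge e^{\gamma_*\ell/\ep},\qquad\norm{\mathcal E}\le e^{\gamma_-\ell/\ep}.
\end{equation}
The first bound is Lemma \ref{lem:three}(c). If the second failed, a two-dimensional space of solutions would grow by a factor at least $e^{\gamma_-\ell/\ep}$. One of them would have $u(\ell)$ of norm $1$ and orthogonal to the leading eigenvector of $L(U(\ell))$. This contradicts Lemma \ref{lem:three}(b),(d).

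\emph{Step 2: following the leading growth rate.} Fix $0<\kappa<\frac14\min\sigma$ with $6\kappa T<(\gamma_+-\gamma_-)\ell$. Divide $[\ell,T]$ into intervals $I_j=[t_j,t_{j+1}]$, $0\le j<N$, of equal length $h\le\ell$, with $h\max\sigma\le\kappa T$. By compactness, if $h$ is small, then $\sigma<\sigma(t_j)+\kappa$ on $I_j$ and there are numbers
\[
\sigma(t_j)-\kappa<\gamma_j<\gamma_j'<\sigma(t_j)
\]
admissible on $I_j$. Let $v$ be the solution with $v(0)=y/\Lambda$, so that $v(\ell)=x$. For $j=0,\dots,N-2$ in turn, we modify the profile in $I_j$ by $o(1)$ so that
\begin{equation}\label{eq:grow}
\norm{v(t_{j+1})}\ge e^{\gamma_jh/\ep}\norm{v(t_j)}.
\end{equation}
Growth on the preceding interval (on $[0,\ell]$ if $j=0$) and Lemma \ref{lem:three}(b) give the bound for $s\le0$ that Lemma \ref{lem:kick} requires of $v/\norm{v(t_j)}$ at $t_0=t_j$. If \eqref{eq:grow} already holds, we change nothing. Otherwise (b) also gives the bound for $s\ge0$, with $\gamma=\gamma_j$. By (c) and (b) there is an adjoint solution $w$ satisfying the hypotheses with $\gamma'=\gamma_j'$, and $\norm{w(t_{j+1})}\le e^{-\gamma_j'h/\ep}$. Lemma \ref{lem:kick} then makes the growth factor at least $e^{(\gamma_j'h-o(1))/\ep}$, which gives \eqref{eq:grow}.

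\emph{Step 3: closing the period.} On the last interval we arrange that
\begin{equation}\label{eq:close}
|(v(T),y)|\ge\norm{v(T-h)} .
\end{equation}
Let $w$ be the adjoint solution on $[T-h,T+\ell]$ with $w(T+\ell)=x/\Lambda$, so that $w(T)=y$. By \eqref{eq:gap} and (b), $\norm{w(T-h)}\ge C^{-1}e^{\gamma_+h/\ep}$. By (b) again, $w/\norm{w(T-h)}$ satisfies the hypotheses of Lemma \ref{lem:kick} with $\gamma'=\gamma_+$.

If $\norm{v(T)}\le e^{\gamma_-h/\ep}\norm{v(T-h)}$, that lemma applies with $\gamma=\gamma_-$ and gives \eqref{eq:close}. In the opposite case we change nothing. By (b) and (d), $v(T)/\norm{v(T)}$ and $y$ then converge to leading eigenvectors of $L(U(0))$ and $L(U(0))^*$. These are not orthogonal, because the eigenvalue is algebraically simple. So \eqref{eq:close} holds again.

\emph{Step 4: the multiplier.} Let $\mathcal V$ be the propagator over $[\ell,T]$ for the modified profile, and $S=h\sum_j\sigma(t_j)$. By (a), \eqref{eq:grow} and \eqref{eq:close},
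\[
\norm{\mathcal V}\le Ce^{(S+\kappa T)/\ep},\qquad|(\mathcal Vx,y)|\ge e^{(S-2\kappa T)/\ep}.
\]
The period map starting at $\ell$ is $\mathcal{UV}=\mathcal M+\mathcal{EV}$, where $\mathcal M=\Lambda(\mathcal V\,\cdot,y)x$. The operator $\mathcal M$ has rank one, and its nonzero eigenvalue $\mu_0=\Lambda(\mathcal Vx,y)$ tends to infinity. On the circle $|\xi-\mu_0|=|\mu_0|/2$,
\[
(\xi-\mathcal M)^{-1}=\frac1\xi+\frac{\mathcal M}{\xi(\xi-\mu_0)}
\]
has norm at most $6\norm{\mathcal M}/|\mu_0|^2$. By \eqref{eq:gap} and the choice of $\kappa$,
\[
\frac{\norm{\mathcal M}\,\norm{\mathcal{EV}}}{|\mu_0|^2}\le Ce^{(6\kappa T-(\gamma_+-\gamma_-)\ell)/\ep}\to0 .
\]
So $\mathcal{UV}$ has an eigenvalue inside the circle, and its modulus exceeds $1$ for small $\ep$.

The modification of the profile's flow rate tends to $0$ in $C^l$. Fix a small $\ep$ in the sequence and replace the modification by a Fej\'er mean in $t$ of high order. The period map changes little in norm, so the unstable eigenvalue persists.
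\end{proof}

\begin{rmk}
Since $\phi_0$ may be arbitrarily large, the pulsation may be an arbitrarily small fraction of the mean flow rate. The case $\phi_0=0$ concerns nearly sinusoidal oscillatory flow. The proof does not cover $\psi=0$ and gives no estimate of the critical Reynolds number.
\end{rmk}

\section{Unbounded Motions}

We return to \eqref{eq:main} in a circular pipe, with a flow rate given by Theorem \ref{thm:floquet} and Poiseuille flow $\chi$. Cutting off a vector potential of $\chi$ near the body gives a smooth, periodic, solenoidal field $\tilde\chi$ that vanishes near $\overline\Bd$ and equals $\chi$ outside a compact subset of $\Ch$. The initial velocities of finite energy are $u_0=\tilde\chi(0)+v_0$ with $v_0\in H$. The passage from instability to generic growth in the next theorem is in the spirit of \cite{Hn}.

\begin{thm}\label{thm:unbounded}
Let $\phi$ be as in Theorem \ref{thm:floquet}, and let $f\in L^2(0,T;L^2(\Omega))$ and $g\in L^2(0,T)$ be $T$-periodic. There are $\gamma>0$ and a meagre linear subspace $H_*\subset H$ such that, if $v_0\in H\setminus H_*$ and $z_0\in\R$, then every weak solution satisfies
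\[
\sup_{t\ge0}\,e^{-\gamma t}\norm{u(t)-\chi(t)}=\infty .
\]
\end{thm}
\begin{proof}
Let $e^{2\gamma T}>1$ be the modulus of an unstable multiplier. The adjoint linearized problem in $\Ch$ then has a nonzero smooth Floquet solution $w=e^{ikx_1}\hat w(x_2,x_3,t)$, whose size is multiplied by $e^{-2\gamma T}$ in each period. Let $\xi\in C_0^\infty(1,2)$ have unit $L^2$ norm, put $\xi_L=L^{-1/2}\xi(x_1/L)$, and set
\[
\Phi_L=\xi_Lw+(ik)^{-1}\xi_L'\,(0,w_2,w_3).
\]
This field is solenoidal and vanishes on $\Sigma$. For large $L$ it is supported where $\tilde\chi=\chi$, and
\[
\norm{\Phi_L(0)}\ge c>0,\qquad\norm{\Phi_L(nT)}\le Ce^{-2\gamma nT},\qquad\norm{\nabla\Phi_L}_{L^\infty}\le CL^{-1/2}.
\]
Up to errors of size $C/L$ in $L^2$, uniformly for $t\ge0$, it solves the adjoint equation and satisfies $\partial_1\Phi_L=ik\Phi_L$.

Let $\bar u=u-\chi$ and $Y=\int\bar u\cdot\Phi_L\,dx$. Testing the equation with $\Phi_L$ gives
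\[
|\dot Y+ik\dot zY|\le C\Big(\frac{(1+|\dot z|)\norm{\bar u}}L+\frac{\norm{\bar u}^2}{L^{1/2}}+\norm f_{L^2(x_1>L)}\Big).
\]
The term $ik\dot zY$ does not change $|Y|$, and $|\dot z|\le C(1+\norm{\bar u})$. Choose $L_n$, independently of the solution, so large that
\[
\int_0^{nT}\big(L_n^{-1/2}e^{2\gamma t}+\norm f_{L^2(x_1>L_n)}\big)\,dt\le e^{-\gamma nT}.
\]
If some weak solution satisfies $\norm{\bar u(t)}\le Ke^{\gamma t}$ for all $t$, integration over $[0,nT]$ gives
\[
\sup_n\ e^{\gamma nT}\Big|\int v_0\cdot\Phi_{L_n}(0)\,dx\Big|<\infty .
\]
Let $H_*$ be the subspace defined by this condition. The real and imaginary parts of $\Phi_{L_n}(0)$ lie in $H$, so these functionals have unbounded norms. By the Banach-Steinhaus theorem, $H_*$ is meagre.
\end{proof}

\begin{rmk}
The theorem applies with $f=0$ and $g=0$. It also applies to the smooth periodic forces, with $f$ of bounded support, for which $(\tilde\chi,0)$ solves \eqref{eq:main}. In that case a smooth periodic solution coexists with unbounded solutions that start arbitrarily close to it, which is the possibility raised in \cite{MM}. Among the solutions covered are those given by the usual Galerkin construction, whose energy is finite at each time. For suitable solutions, Theorem \ref{thm:bounded} shows that the growth can only come from disturbances occupying longer and longer portions of the pipe.
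\end{rmk}

\begin{rmk}
Theorem \ref{thm:unbounded} uses the spatial tails of generic data and does not decide what happens for compactly supported $v_0$. Theorem \ref{thm:bounded} uses Poincar\'e's inequality in the cross-section and does not cover the exterior problem of \cite{BG,BGP}.
\end{rmk}

\end{document}
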